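\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[2]

\def\supp{\operatorname{supp}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Rad{\operatorname{Rad}}
\def\Re{\operatorname{Re}}
\def\SL{\operatorname{SL}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Cr{C^*_r(G)}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Mansfield's theorem without nondegeneracy]{Mansfield's imprimitivity theorem without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


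\begin{abstract}
Let $H$ be a closed subgroup of a locally compact group $G$. For a nondegenerate reduced coaction $\delta$ of $G$ on $B$, an Huef and Raeburn identified the crossed product of $B$ by $G/H$ with a generalised fixed-point algebra, and hence showed it to be Morita equivalent to $(B\times_\delta G)\times_{\hat\delta,r}H$. We prove that nondegeneracy can be dropped if and only if $C^*_r(G)$ has a state whose conjugates under $H$ are equicontinuous. When there is no such state, the two algebras need not be Morita equivalent by any bimodule. Amenable normal subgroups always satisfy the criterion, so Mansfield's original theorem holds for every reduced coaction. In a connected semisimple Lie group with finite centre, only the compact subgroups satisfy it.
\end{abstract}

\maketitle

\section{Introduction}

A coaction $\delta$ of a locally compact group $G$ on a $C^*$-algebra $B$ has a crossed product $B\times_\delta G$, on which $G$ acts by the dual action $\hat\delta$. Imprimitivity theorems describe what one gets on taking a second crossed product by a subgroup. The first was due to Mansfield, who proved that $(B\times_\delta G)\times_{\hat\delta}N$ is Morita equivalent to $B\times_{\delta|}(G/N)$ when $N$ is closed, normal and amenable \cite{man}. Kaliszewski and Quigg removed amenability for a large class of full coactions \cite{KQ}. An Huef and Raeburn then dealt with an arbitrary closed subgroup $H$ \cite[Theorem~3.1]{aHR}. They showed that the dual action of $H$ is proper and saturated in Rieffel's sense \cite{rie}, and that its generalised fixed-point algebra is the crossed product $B\times_{\delta,r}(G/H)$ of \cite{EKR}.

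This equivalence is now known to be natural \cite{KQR} and compatible with induction in stages \cite{aHKRW}. It has versions for maximal and exotic crossed products \cite{KQ2, BE} and for quantum groups \cite{vaes}. One hypothesis runs through all this work: the coaction is assumed to be \emph{nondegenerate}, meaning that the slices of $\delta(B)$ by the Fourier algebra span a dense subspace of $B$. It is the only hypothesis left in the theorem of an Huef and Raeburn. For reduced coactions it holds automatically when $G$ is amenable \cite{lan, kat} or discrete \cite{BS}; the general question is recorded in \cite[Appendix~A]{EKQR} and \cite{KQerr}.

For $H=G$ the conclusion of the theorem is equivalent to nondegeneracy. For a smaller subgroup, however, the conclusion can hold even though the coaction is degenerate. In this paper we determine all the pairs $(G,H)$ for which it holds for every reduced coaction. They are the pairs for which $\Cr$ has a state $\omega$ such that
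\[
\omega(h^{-1}sh)\to1\quad\text{as $s\to e$, uniformly for $h\in H$.}
\]
For every other pair we construct a coaction for which $(B\times_\delta G)\times_{\hat\delta,r}H$ is type I and $B\times_{\delta,r}(G/H)$ is not. The criterion depends on the position of $H$ in $G$. It holds for every amenable normal subgroup of every group (Corollary~\ref{cor-mansfield}), and it fails for every infinite discrete cyclic subgroup of $\SL_2(\R)$ (Corollary~\ref{cor-lie}).

Our proof uses the theorem of \cite{aHR} for the nondegenerate part of $\delta$, together with Schur multipliers and Haagerup's standard form \cite{haa}. We also borrow from the study of traces on $\Cr$. Lemma~\ref{lem-cg} adapts an argument of Forrest, Spronk and Wiersma \cite{FSW}, and Lemma~\ref{lem-boundary} is a boundary argument in the style of \cite{BKKO, KR}. Lemma~\ref{lem-average} is a Powers-type averaging result, obtained by separation as in \cite{haa2}. The counterexamples are modelled on the ghost projections of coarse geometry \cite{HLS}.

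After setting up notation in Section~\ref{prelim}, we prove Theorem~\ref{mainthm} in Section~\ref{guts}. In Section~\ref{normal} we translate the criterion into a condition on commutators when $H$ is normal. In Section~\ref{examples} we make it explicit for Lie groups, and show by example that it is strictly weaker than the existence of an $H$-invariant state.

\section{Preliminaries}\label{prelim}

Throughout, $G$ is a locally compact group with left- and right-regular representations $\lambda$ and $\rho$. Tensor products of $C^*$-algebras are minimal, inner products are linear in the first variable, and $[X]$ is the closed linear span of $X$. We view functions on $G/H$ as right-$H$-invariant functions on $G$. A \emph{Bruhat function} for a closed subgroup $H$ is a continuous $\varphi\geq0$ on $G$ such that $\int_H\varphi(rh)\,dh=1$ for all $r\in G$ and $\supp\varphi\cap CH$ is compact for all compact $C$; one always exists.

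A unitary representation is \emph{tempered} if it is weakly contained in $\lambda$, so that it integrates to a representation of $\Cr$. Restriction to closed subgroups preserves temperedness. Thus a closed subgroup which fixes a nonzero vector in a tempered representation is amenable. Conversely, the quasi-regular representation on $L^2(G/N)$ is tempered if $N$ is amenable. We write $\Rad(G)$ for the largest amenable closed normal subgroup of $G$.

We identify states of $\Cr$ with positive-definite functions on $G$. For a state $\omega$ and a subgroup $H$, not necessarily closed, put
\[
\ell_\omega(s):=\sup_{h\in H}\big(2-2\Re\omega(h^{-1}sh)\big)^{1/2}.
\]
We call $\omega$ \emph{$H$-equicontinuous} if $\ell_\omega(s)\to0$ as $s\to e$, and \emph{$H$-invariant} if $\omega(h^{-1}sh)=\omega(s)$ for all $h\in H$ and $s\in G$. If $(\sigma,\xi)$ is the GNS representation of $\omega$, then $\ell_\omega(s)=\sup_h\|\sigma_s\sigma_h\xi-\sigma_h\xi\|$. Hence
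\begin{equation}\label{length}
\ell_\omega(st)\leq\ell_\omega(s)+\ell_\omega(t)\quad\text{and}\quad \ell_\omega(s^{-1})=\ell_\omega(s)=\ell_\omega(hsh^{-1})\quad\text{for $h\in H$.}
\end{equation}
In particular, $\ell_\omega$ is continuous when $\omega$ is $H$-equicontinuous.

Our conventions for coactions are those of \cite{lprs, aHR}. A \emph{reduced coaction} of $G$ on $B$ is an injective nondegenerate homomorphism $\delta:B\to M(B\otimes\Cr)$ satisfying
\[
(\delta\otimes\iota)\circ\delta=(\iota\otimes\delta_G)\circ\delta\quad\text{and}\quad\delta(B)(1\otimes\Cr)\subset B\otimes\Cr,
\]
where $\delta_G(\lambda_s)=\lambda_s\otimes\lambda_s$. For $u$ in the Fourier algebra $A(G)$, the slice $\delta_u:=(\iota\otimes u)\circ\delta$ maps $B$ into $B$, and $\delta_u\circ\delta_v=\delta_{uv}$. The ideal $A_c(G)$ of compactly supported functions is dense in $A(G)$. We put
\[
B_0:=[\delta_u(b):u\in A(G),\ b\in B].
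\]
The \emph{coaction} $\delta$ is nondegenerate if $B_0=B$.

Fix a faithful nondegenerate representation $\pi$ of $B$ on $\H_\pi$. On $\H:=\H_\pi\otimes L^2(G)$ we have the representation $j:=(\pi\otimes\iota)\circ\delta$ of $B$, and the multiplication operators $\mu(f):=1\otimes M(f)$. For a closed subgroup $H$, the algebra $B\times_{\delta,r}(G/H)$ is the $C^*$-algebra generated by $j(B)\mu(C_0(G/H))$; taking $H=\{e\}$ gives $B\times_\delta G$. The dual action is $\hat\delta_s=\Ad(1\otimes\rho_s)$, and we use this formula on all of $B(\H)$. It fixes $j(B)$ and sends $\mu(f)$ to $\mu(f(\cdot\,s))$. Mansfield's subalgebra $\D$ consists of the norm limits of sequences of finite sums $\sum_i j(\delta_u(b_i))\mu(f_i)$, where $u\in A_c(G)$ is fixed along the sequence and all the $f_i\in C_c(G)$ are supported in a fixed compact set.

We use the following results from \cite[\S2, Theorem~3.1, Lemma~3.3 and Remark~3.4]{aHR}; see also \cite[\S6]{KQR}.

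\begin{thm}[an Huef--Raeburn]\label{thm-aHR}
Suppose that $\delta$ is nondegenerate. Then $\D$ is dense in $B\times_\delta G$, and $\hat\delta|_H$ is proper and saturated with respect to $\D$. The generalised fixed-point algebra is
\[
B\times_{\delta,r}(G/H)=[j(B)\mu(C_0(G/H))],
\]
and $\D$ completes to an imprimitivity bimodule between $(B\times_\delta G)\times_{\hat\delta,r}H$ and this algebra. For $x\in\mu(C_c(G))(B\times_\delta G)\mu(C_c(G))$, the integral $\Psi_H(x):=\int_H\hat\delta_h(x)\,dh$ converges absolutely in the weak operator sense, and the $\Psi_H(x)$ span a dense subspace of $B\times_{\delta,r}(G/H)$.
\end{thm}

The second part of the next lemma is essentially known (compare \cite{kat} and \cite[\S5]{BSV}). We prove it in the form we need.

\begin{lemma}\label{lem-B0}
Let $\delta$ be a reduced coaction of $G$ on $B$.
\begin{enumerate}
\item[(i)] For $b\in B$ and $z\in\Cr$, the elements $(\iota\otimes u)(\delta(b)(1\otimes z))$, with $u$ in the unit ball of $\Cr^*$, form a compact subset of $B_0$.
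\item[(ii)] $B_0$ is a $C^*$-subalgebra of $B$ and $\pi|_{B_0}$ is nondegenerate. The restriction of $\delta$ to $B_0$ is a nondegenerate reduced coaction with the same subalgebra $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in B\otimes\Cr$, the map $u\mapsto(\iota\otimes u)(x)$ is weak$^*$--norm continuous on the unit ball of $\Cr^*$. The unit ball of $A(G)$ is weak$^*$ dense there, and for $u\in A(G)$ the element in (i) is $\delta_{u(\cdot\,z)}(b)\in B_0$. This proves (i).

For $u,g\in A_c(G)$ put $g_t(s)=g(s^{-1}t)$ and $g^t(s)=g(st)$. The maps $t\mapsto ug_t$ and $t\mapsto ug^t$ belong to $C_c(G,A(G))$. For $z\in\Cr$ we have
\begin{align*}
\delta(\delta_u(b))(1\otimes\lambda(g))&=\int_G\delta_{ug_t}(b)\otimes\lambda_t\,dt,\\
\delta_u(b)\otimes\lambda(g)z&=\int_G\delta(\delta_{ug^t}(b))(1\otimes\lambda_tz)\,dt.
\end{align*}
Indeed, slicing by $v\in A(G)$ turns both sides of the first identity into $\delta_{uw}(b)$, where $w(s)=v(\lambda_s\lambda(g))$, and both sides of the second into $v(\lambda(g)z)\delta_u(b)$. Hence $[\delta(B_0)(1\otimes\Cr)]=[B_0\otimes\Cr]$, and therefore
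\[
[B_0B_0\otimes\Cr]=[\delta(B_0)(B_0\otimes\Cr)]=[\delta(B_0B_0)(1\otimes\Cr)].
\]
Slicing gives $B_0B_0\subset B_0$. Since $B_0$ is self-adjoint, it is a $C^*$-algebra, and the last display shows that $[\delta(B_0)(B_0\otimes\Cr)]=B_0\otimes\Cr$. If $\pi(B_0)\zeta=0$, then $j(B)$ annihilates $\zeta\otimes L^2(G)$, so $\zeta=0$. Thus $\delta$ restricts to a reduced coaction on $B_0$. Finally, if $u,v\in A_c(G)$ and $v=1$ on $\supp u$, then $\delta_u(b)=\delta_u(\delta_v(b))$. So the restriction is nondegenerate and has the same $\D$.
\end{proof}

Theorem~\ref{thm-aHR} therefore applies to $B_0$, and we abbreviate
\[
\B_H:=B_0\times_{\delta,r}(G/H)=[j(B_0)\mu(C_0(G/H))]=[\mu(C_0(G/H))j(B_0)].
\]
Notice that $\mu(C_b(G/H))$ multiplies $\B_H$ on both sides.

Let $\L$ be a Hilbert space, and view $\H\otimes\L$ as $L^2(G,\H_\pi\otimes\L)$. For $Y\in B(\H)$ and $v\in\L$ we write $Y\otimes v$ for the operator $\zeta\mapsto Y\zeta\otimes v$. A bounded continuous function $\alpha:G\to\L$ defines an operator $V_\alpha:\H\to\H\otimes\L$, and a unitary representation $\tau$ on $\L$ defines a unitary $W_\tau$ on $\H\otimes\L$, by
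\[
(V_\alpha\zeta)(r)=\zeta(r)\otimes\alpha(r)\quad\text{and}\quad(W_\tau\zeta)(r)=(1\otimes\tau_r)\zeta(r).
\]
We put $Y^\tau:=W_\tau(Y\otimes1)W_\tau^*$. When $\tau$ is tempered, the coaction identity gives
\begin{equation}\label{cov}
(j\otimes\tau)(\delta(b))=j(b)^\tau.
\end{equation}

Given bounded continuous $\alpha,\beta:G\to\L$, put $k(r,r')=\langle\alpha(r'),\beta(r)\rangle$. The \emph{Schur multiplier} with kernel $k$ is
\[
S_k(X):=V_\beta^*(X\otimes1)V_\alpha.
\]
We call it \emph{contractive} if $\alpha$ and $\beta$ can be chosen with values in the unit ball. The map $S_k$ is normal and multiplies integral kernels by $k$. So it depends only on $k$, and $S_kS_{k'}=S_{kk'}$. The same formula defines $S_k$ on operators $X:\H\otimes\L_1\to\H\otimes\L_2$, still with norm at most $\|\alpha\|_\infty\|\beta\|_\infty$. We have $S_k(X\otimes T)=S_k(X)\otimes T$, and
\begin{equation}\label{module}
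S_k(DXD')=DS_k(X)D'
\end{equation}
whenever $D$ and $D'$ are products of operators $\mu(f)$, $1\otimes T$, $V_\gamma$, $W_\tau$ and their adjoints. Slicing \eqref{cov} shows that
\begin{equation}\label{slice}
j(\delta_u(b))=S_k(j(b)),\quad\text{where $k(r,r')=u(rr'^{-1})$ and $u\in A(G)$.}
\end{equation}

\section{The main theorem}\label{guts}

\begin{thm}\label{mainthm}
Let $H$ be a closed subgroup of a locally compact group $G$. For every reduced coaction $\delta$ of $G$ on a $C^*$-algebra $B$, the algebra $\D$ is dense in $B\times_\delta G$, and $\hat\delta|_H$ is proper and saturated with respect to $\D$, with generalised fixed-point algebra $B_0\times_{\delta,r}(G/H)$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every reduced coaction $\delta$ of $G$, the generalised fixed-point algebra is $B\times_{\delta,r}(G/H)$, so that $\D$ completes to an imprimitivity bimodule between $(B\times_\delta G)\times_{\hat\delta,r}H$ and $B\times_{\delta,r}(G/H)$.
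\item[(b)] For every reduced coaction $\delta$ of $G$, the algebras $(B\times_\delta G)\times_{\hat\delta,r}H$ and $B\times_{\delta,r}(G/H)$ are Morita equivalent.
\item[(c)] $\Cr$ has an $H$-equicontinuous state.
\end{enumerate}
Moreover, \textup{(e)}$\Rightarrow$\textup{(d)}$\Rightarrow$\textup{(c)} for the two conditions below, and all five conditions are equivalent if $H$ is compactly generated.
\begin{enumerate}
\item[(d)] $\Cr$ has an $H$-invariant state.
\item[(e)] $H$ normalises an amenable closed subgroup $N$ of $G$ such that $G/N$ carries a nonzero $G$-invariant Radon measure, and $eN$ has a compact neighbourhood in $G/N$ which is invariant under conjugation by $H$.
\end{enumerate}
\end{thm}

For nondegenerate $\delta$ the first assertion is \cite[Theorem~3.1]{aHR}. Condition (e) holds with $N=G$ if $G$ is amenable, and with $N=\{e\}$ if $G$ is discrete or $H$ is compact. So the theorem also contains the results on automatic nondegeneracy in \cite{lan, kat, BS}.

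Most of the work goes into (c)$\Rightarrow$(a), for which we have to show that $j(b)\mu(f)\in\B_H$ for all $b\in B$ and $f\in C_c(G/H)$. We do this first when there is an invariant state, and that case covers all compactly generated $H$. A general $H$ is the union of its compactly generated open subgroups, but passing to the limit requires a norm estimate, which is Proposition~\ref{prop-schur}. Until the end of that proposition, $\delta$ is an arbitrary reduced coaction of $G$ on $B$.

We start by showing that each column of $j(b)^\tau$ can be approximated using $B_0$ alone, uniformly in $\tau$.

\begin{lemma}\label{lem-column}
Let $b\in B$, $z\in\Cr$ and $\eps>0$. There are an integer $n$ and a compact set $\mathcal C\subset B_0$ with the following property. For every tempered representation $\tau$ on $\L$ and every $v\in\L$ with $\|v\|\leq1$, there are $a_1,\dots,a_n\in\mathcal C$ and $e_1,\dots,e_n$ in the unit ball of $\L$ such that
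\[
\Big\|j(b)^\tau(1\otimes\tau(z)v)-\sum_{l=1}^nj(a_l)\otimes e_l\Big\|\leq\eps.
\]
\end{lemma}

\begin{proof}
Choose $\sum_{l=1}^nb_l\otimes z_l$ within $\eps$ of $\delta(b)(1\otimes z)$, and let $\mathcal C$ be the set in Lemma~\ref{lem-B0}(i). By \eqref{cov}, the operator $X:=j(b)^\tau(1\otimes\tau(z)v)$ is within $\eps$ of $\sum_lj(b_l)\otimes\tau(z_l)v$. So $\|X-(1\otimes P)X\|\leq\eps$, where $P$ is the projection on the span of the vectors $\tau(z_l)v$. Let $e_1,\dots,e_n$ be an orthonormal basis for this span, padded with zeros. Then $(1\otimes P)X=\sum_lj(a_l)\otimes e_l$, where $a_l\in\mathcal C$ is the slice of $\delta(b)(1\otimes z)$ by $\langle\tau(\cdot)v,e_l\rangle$.
\end{proof}

Next we attach two commuting representations to a state. For a functional $\Omega$ on $\Cr$ or $B(L^2(G))$ we write $(s\cdot\Omega)(x)=\Omega(\lambda_s^*x\lambda_s)$. Two states are \emph{orthogonal} if their supports in the bidual are orthogonal.

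\begin{lemma}\label{lem-standard}
Let $\mathfrak A$ be $\Cr$ or $B(L^2(G))$, and let $\Omega$ be a state of $\mathfrak A$ whose restriction $\omega$ to $\Cr$ is a state. There are commuting tempered representations $\sigma$ and $\tau$ on a Hilbert space $\L$, and a unit vector $\xi$ with $\langle\sigma_s\xi,\xi\rangle=\omega(s)$, such that $\eta(r):=\sigma_r\tau_r\xi$ has the following properties:
\begin{enumerate}
\item[(i)] $\|\sigma_s\eta(r)-\eta(r)\|^2=\|\tau_s\eta(r)-\eta(r)\|^2=2-2\Re\omega(r^{-1}sr)$;
\item[(ii)] $\eta(r)=\eta(r')$ if $r\cdot\Omega=r'\cdot\Omega$;
\item[(iii)] $\tau(G)\eta(r)\perp\tau(G)\eta(r')$ if $r\cdot\Omega$ and $r'\cdot\Omega$ are orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\mathfrak A^{**}$ be the limit of an approximate identity of $\Cr$. It is a projection which commutes with every $\lambda_s$, and $\Omega(p)=1$. Represent $\mathcal M:=p\mathfrak A^{**}p$ in standard form on $\L$, with conjugation $J$ and cone $\mathcal P$. By \cite{haa}, $J\mathcal MJ=\mathcal M'$, the map $J$ fixes $\mathcal P$ pointwise, $xJxJ\mathcal P\subset\mathcal P$ for $x\in\mathcal M$, and each normal state of $\mathcal M$ is given by a unique vector in $\mathcal P$.

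The inclusion $\Cr\subset\mathcal M$ is nondegenerate, so it comes from a tempered representation $\sigma$, namely $\sigma_s=\lambda_sp$. The conjugate representation $\tau_s:=J\sigma_sJ$ is tempered because $\lambda$ is self-conjugate, and it takes values in $\mathcal M'$. Let $\xi\in\mathcal P$ represent $\Omega$. Then $\eta(r)$ lies in $\mathcal P$ and represents $r\cdot\Omega$, which gives (i) and (ii). The support of $r\cdot\Omega$ fixes $\eta(r)$ and commutes with $\tau$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem-approx}
In the situation of Lemma~\ref{lem-standard}, suppose that $\omega$ is $H$-equicontinuous. Then for $b\in B$ and $f\in C_c(G/H)$,
\[
j(b)\mu(f)\in\big[V_\eta^*(1\otimes\sigma(z))\,j(a)^\tau\,V_\eta\,\mu(f):a\in B,\ z\in\Cr\big].
\]
\end{lemma}

\begin{proof}
Put $\alpha(r)=\sigma_r\xi$. Then $V_\alpha=W_\sigma(1\otimes\xi)=W_\tau^*V_\eta$, and the first formula gives $j(b)=V_\alpha^*j(b)^\sigma V_\alpha$. Choose a compact set $C$ with $\supp f\subset CH$. For $c\in C$ and $h\in H$ we have
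\[
\|\sigma_s\alpha(ch)-\alpha(ch)\|\leq\ell_\omega(c^{-1}sc),
\]
which tends to $0$ uniformly in $c$ and $h$ as $s\to e$. So if $z=\lambda(g)$ for a probability density $g$ supported close to $e$, then $j(b)\mu(f)$ is close in norm to $V_\alpha^*j(b)^\sigma(1\otimes\sigma(z))V_\alpha\mu(f)$. By \eqref{cov}, $j(b)^\sigma(1\otimes\sigma(z))$ is a norm limit of sums of operators $j(a)\otimes\sigma(z')$. Since $W_\tau$ commutes with $1\otimes\sigma(z')$,
\[
V_\alpha^*(j(a)\otimes\sigma(z'))V_\alpha=V_\eta^*(1\otimes\sigma(z'))\,j(a)^\tau\,V_\eta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-invariant}
If $\Cr$ has an $H$-invariant state, then $B\times_{\delta,r}(G/H)=\B_H$. In particular, $B\times_\delta G=B_0\times_\delta G$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem-standard} to the invariant state, with $\mathfrak A=\Cr$. By part (ii), $\eta$ is a continuous function on $G/H$. The operator $1\otimes\sigma(z)$ commutes with $j(a)^\tau$. So by Lemma~\ref{lem-approx} it is enough to show that $V_\eta^*j(a)^\tau V_\beta\in\B_H$ for $a\in B$ and $\beta\in C_c(G/H,\L)$.

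Approximating $\beta$ uniformly, we may suppose that $\beta(r)=f(r)\tau(z)v$, where $f\in C_c(G/H)$, $z\in\Cr$ and $\|v\|\leq1$. By Lemma~\ref{lem-column}, $V_\eta^*j(a)^\tau V_\beta$ is then a norm limit of sums of operators
\[
V_\eta^*(j(a_l)\otimes e_l)\mu(f)=\mu\big(\langle e_l,\eta(\cdot)\rangle\big)j(a_l)\mu(f)
\]
with $a_l\in B_0$, and these belong to $\B_H$. For the last assertion take $H=\{e\}$.
\end{proof}

Our next lemma is a relative version of \cite[Theorem~2.1]{FSW}, which concerns tracial states.

\begin{lemma}\label{lem-cg}
We have \textup{(e)}$\Rightarrow$\textup{(d)}$\Rightarrow$\textup{(c)}. If $H$ is compactly generated, then \textup{(c)}$\Rightarrow$\textup{(e)}.
\end{lemma}

\begin{proof}
For $t$ in the normaliser of a closed subgroup $N$, write $\kappa_t(sN)=tst^{-1}N$. Suppose that (e) holds, with invariant measure $\nu$ and invariant neighbourhood $Q$. For $h\in H$, the image of $\nu$ under $\kappa_h$ is again $G$-invariant, so it is a multiple of $\nu$. It equals $\nu$ because $\kappa_h(Q)=Q$. Hence $\omega(s):=\nu(sQ\cap Q)/\nu(Q)$ is $H$-invariant. It is a state of $\Cr$ because $N$ is amenable. So (e)$\Rightarrow$(d), and (d)$\Rightarrow$(c) is clear.

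Now let $\omega$ be $H$-equicontinuous, and put $\ell=\ell_\omega$ and $N=\ell^{-1}(0)$. By \eqref{length}, $N$ is a closed subgroup normalised by $H$. It is amenable because $\omega=1$ on $N$. Also by \eqref{length}, $\ell$ descends to a continuous function on $G/N$ which vanishes only at $o:=eN$, and which is invariant under $\kappa_t$ for $t\in H\cup N$.

Let $\Sigma\subset H\cup N$ be compact and symmetric, and let $Q$ be a compact neighbourhood of $o$. The set $\kappa_\Sigma(Q)\setminus\operatorname{int}Q$ is compact and misses $o$, so $\ell>\eps$ on it for some $\eps>0$. Then $\{x\in Q:\ell(x)\leq\eps\}$ is a compact neighbourhood of $o$ which is invariant under $\kappa_\Sigma$, and hence under the group generated by $\Sigma$. Taking for $\Sigma$ a compact symmetric generating set of $H$, we get the neighbourhood required in (e).

Taking $\Sigma=\{t,t^{-1}\}$ with $t\in N$, we see that left translation by $t$ preserves arbitrarily small compact neighbourhoods of $o$. Give $G/N$ the quasi-invariant measure associated to a continuous rho-function \cite[\S2.6]{fol}. The Radon--Nikodym derivative of translation by $t$ is continuous, so it must equal $1$ at $o$. Its value there is $\Delta_N(t)/\Delta_G(t)$. Thus $\Delta_G|_N=\Delta_N$, and $G/N$ has an invariant measure.
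\end{proof}

Without compact generation there may be no invariant state (Example~\ref{ex}). As a substitute, we find a state whose conjugates are pairwise equal or orthogonal.

\begin{lemma}\label{lem-boundary}
Suppose that \textup{(c)} holds. Then there is a state $\Omega$ of $B(L^2(G))$ which restricts to an $H$-equicontinuous state of $\Cr$, and such that, for each $h\in H$, the state $h\cdot\Omega$ is either equal or orthogonal to $\Omega$.
\end{lemma}

\begin{proof}
Extend an $H$-equicontinuous state $\omega_0$ to a state $\Omega_0$ of $B(L^2(G))$, and put $\ell=\ell_{\omega_0}$. Inside the weak$^*$-closed convex hull of $H\cdot\Omega_0$, choose a minimal nonempty closed convex $H$-invariant subset $\mathcal S$. For every probability density $g\in C_c(G)$, the inequality
\[
2-2\Re\Omega(\lambda(g))\leq\int_Gg(s)\ell(s)^2\,ds
\]
holds on $H\cdot\Omega_0$, and hence on $\mathcal S$. So every $\Omega\in\mathcal S$ restricts to a state $\omega$ of $\Cr$ with $\ell_\omega\leq\ell$. Since $\omega$ has norm one, $\Omega(\lambda_s)=\omega(s)$, and therefore $\|s\cdot\Omega-\Omega\|\leq2\ell(s)$. In particular, the orbit maps $H\to\mathcal S$ are continuous.

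Fix $\Omega_1\in\mathcal S$ and a Bruhat function $\varphi$ for $H$. Define a unital positive map $\Phi:C(\mathcal S)\to C_b(G)$ by
\[
\Phi(F)(r)=\int_H\varphi(r^{-1}h)F(h\cdot\Omega_1)\,dh.
\]
It intertwines the action of $H$ on $C(\mathcal S)$ with left translation. So $\Omega\mapsto\nu_\Omega:=\Omega\circ M\circ\Phi$ is a continuous affine equivariant map from $\mathcal S$ to the probability measures on $\mathcal S$. Let $\theta(\Omega)\in\mathcal S$ be the barycentre of $\nu_\Omega$. The range of $\frac12(\mathrm{id}+\theta)$ is closed, convex and $H$-invariant, so it is all of $\mathcal S$. If $\Omega$ is an extreme point of $\mathcal S$, then writing $\Omega=\frac12(\Omega'+\theta(\Omega'))$ shows that $\Omega=\Omega'=\theta(\Omega)$. A probability measure whose barycentre is an extreme point is the point mass there. So $\nu_\Omega$ is the point mass at $\Omega$.

Fix an extreme point $\Omega$, and suppose that $h\cdot\Omega\neq\Omega$. Choose $F\in C(\mathcal S)$ with $0\leq F\leq1$, $F(\Omega)=1$ and $F(h\cdot\Omega)=0$. The positive contraction $x=M(\Phi(F))$ satisfies $\Omega(x)=1$ and $(h\cdot\Omega)(x)=0$, so the two states are orthogonal.
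\end{proof}

\begin{prop}\label{prop-schur}
Suppose that \textup{(c)} holds. Let $(S_i)$ be a net of contractive Schur multipliers such that $\|S_i(j(a))\|\to0$ for every $a\in B_0$. Then $\|S_i(j(b))\mu(f)\|\to0$ for every $b\in B$ and $f\in C_c(G/H)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem-standard} to the state $\Omega$ of Lemma~\ref{lem-boundary}, and put $\Xi=\eta(H)$ and $\ell=\ell_\omega$. Distinct vectors in $\Xi$ generate orthogonal $\tau$-invariant subspaces, and
\begin{equation}\label{tight}
\|\sigma_sx-x\|=\|\tau_sx-x\|\leq\ell(s)\quad\text{for $x\in\Xi$.}
\end{equation}
By Lemma~\ref{lem-approx} and \eqref{module}, it suffices to prove that
\begin{equation}\label{goal}
\|S_i(j(b))^\tau V_\eta\,\mu(f)\|\to0\quad\text{for all $b\in B$ and $f\in C_c(G/H)$.}
\end{equation}
We may suppose that $\|b\|\leq1$ and $\|f\|_\infty\leq1$. Write $Y_i=S_i(j(b))$.

We claim first that, for each fixed $c\in G$,
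\begin{equation}\label{columns}
\sup_{x\in\Xi}\|Y_i^\tau(1\otimes\sigma_c\tau_cx)\|\to0.
\end{equation}
Given $\eps>0$, use \eqref{tight} to choose $z\in\Cr$ with $\|\tau(z)x-x\|\leq\eps$ for all $x\in\Xi$. Then $\sigma_c\tau_cx$ is within $\eps$ of $\tau(\lambda_cz)\sigma_cx$. Take $n$ and $\mathcal C$ as in Lemma~\ref{lem-column} for $b$, $\lambda_cz$ and $\eps$. Applying $S_i$ to the estimate in that lemma and using \eqref{module}, we get
\[
\|Y_i^\tau(1\otimes\sigma_c\tau_cx)\|\leq2\eps+n\sup_{a\in\mathcal C}\|S_i(j(a))\|\quad\text{for all $x\in\Xi$.}
\]
The supremum tends to $0$ because $\mathcal C$ is a compact subset of $B_0$ and the $S_i$ are contractions. This proves \eqref{columns}.

Now let $0<\eps<1/2$, and let $U$ be a neighbourhood of $e$ on which $\ell<\eps/2$. Choose $c_1,\dots,c_{m_0}\in G$ with $\supp f\subset\bigcup_mc_mUH$. For $x\in\Xi$ put
\[
\gamma_{m,x}=\sigma_{c_m}\tau_{c_m}x\quad\text{and}\quad O_{m,x}=\{r\in G:\|\eta(r)-\gamma_{m,x}\|<\eps\}.
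\]
Since $\eta(c_muh)=\sigma_{c_m}\tau_{c_m}\sigma_u\tau_u\eta(h)$, it follows from \eqref{tight} that the open sets $O_{m,x}$ cover $\supp f$. For fixed $m$, the $\tau$-invariant subspaces
\[
\L_{m,x}:=[\tau(G)\gamma_{m,x}]=\sigma_{c_m}[\tau(G)x]
\]
are mutually orthogonal. In particular, the vectors $\gamma_{m,x}$ ($x\in\Xi$) are orthonormal. So, for fixed $m$, the sets $O_{m,x}$ are disjoint, and a compact subset of $G$ meets only finitely many of them. Let $Q_{m,x}$ be the part of $O_{m,x}$ which lies in no $O_{m',x'}$ with $m'<m$, and put
\[
V_m=\sum_{x\in\Xi}\mu(1_{Q_{m,x}})\otimes\gamma_{m,x}.
\]
Then $\|(V_\eta-\sum_mV_m)\mu(f)\|\leq\eps$. The summands in
\[
Y_i^\tau V_m=\sum_{x\in\Xi}Y_i^\tau(1\otimes\gamma_{m,x})\mu(1_{Q_{m,x}})
\]
have orthogonal initial spaces. They also have orthogonal ranges, because $Y_i^\tau$ leaves each $\H\otimes\L_{m,x}$ invariant. Hence $\|Y_i^\tau V_m\|\leq\sup_x\|Y_i^\tau(1\otimes\gamma_{m,x})\|$, which tends to $0$ by \eqref{columns}. There are only finitely many $m$, so $\limsup_i\|Y_i^\tau V_\eta\mu(f)\|\leq\eps$. This proves \eqref{goal}.
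\end{proof}

We now turn to the necessity of (c). In the next lemma $H$ need not be closed.

\begin{lemma}\label{lem-average}
Suppose that $\Cr$ has no $H$-equicontinuous state. Then there is a sequence $(p_n)$ of finitely supported probability measures on $H$ such that
\[
\Big\|\sum_hp_n(h)\lambda_h^*z\lambda_h\Big\|\to0\quad\text{for every $z\in\Cr$.}
\]
\end{lemma}

\begin{proof}
Fix a nonzero $g\geq0$ in $C_c(G)$, and put $y=\lambda(g)^*\lambda(g)$. We first find $(p_n)$ which works for $z=y$. If there is no such sequence, then all convex combinations of the $\lambda_h^*y\lambda_h$ have norm at least some $t>0$. Separate them from the open convex set $\{x=x^*:\|x_+\|<t\}$. This gives a positive functional $\psi_0$ with $\inf_h(h\cdot\psi_0)(y)>0$.

Let $\mathcal S$ be a minimal nonempty closed convex $H$-invariant subset of the weak$^*$-closed convex hull of $H\cdot\psi_0$. Then $0\notin\mathcal S$. The sets $\{\psi\in\mathcal S:\|\psi\|\leq t'\}$ are closed, convex and invariant, so the norm is constant on $\mathcal S$. After rescaling, $\mathcal S$ is a compact set of states. Given $\eps>0$, Dini's theorem applied to an increasing approximate identity gives $0\leq z\leq1$ in $\Cr$ with $\psi(z)\geq1-\eps^2$ for all $\psi\in\mathcal S$. Computing in the GNS representation, we find that
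\[
\big(2-2\Re\psi(s)\big)^{1/2}\leq\|\lambda_sz-z\|+2\eps\quad\text{for all $\psi\in\mathcal S$.}
\]
So every $\psi\in\mathcal S$ is $H$-equicontinuous, which is a contradiction.

Thus we have a sequence $(p_n)$ for $y$. Consider the seminorms
\[
|z|_n:=\Big\|\sum_hp_n(h)\lambda_h^*z^*z\lambda_h\Big\|^{1/2}=\sup_{\|\zeta\|\leq1}\Big(\sum_hp_n(h)\|z\lambda_h\zeta\|^2\Big)^{1/2}.
\]
They satisfy $|\lambda_sz|_n=|z|_n\leq\|z\|$. The second formula shows that $|\lambda(g_1)|_n\leq|\lambda(g_2)|_n$ whenever $|g_1|\leq g_2$. For $g_1\in C_c(G)$, the function $|g_1|$ is dominated by a finite positive combination of left translates of $g$, and so $|\lambda(g_1)|_n\to0$. Hence $|z|_n\to0$ for all $z\in\Cr$. Since the elements $z^*z$ span $\Cr$, the lemma follows.
\end{proof}

\begin{prop}\label{prop-counter}
Suppose that \textup{(c)} fails. Then there is a reduced coaction $\delta$ of $G$ on a unital nuclear $C^*$-algebra $B$ such that $\B_H$ is type I and $B\times_{\delta,r}(G/H)$ is not. If $G$ is second countable, then $B$ is separable.
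\end{prop}

\begin{proof}
Take $(p_n)$ as in Lemma~\ref{lem-average}, and fix a probability density $q\in C_c(G)$. Let $\zeta_n\geq0$ be the unit vector in $L^2(G)$ determined by
\[
\int_GF(r)\zeta_n(r)^2\,dr=\sum_hp_n(h)\int_GF(ch)q(c)\,dc\quad\text{for $F\in C_c(G)$.}
\]
It is supported in $(\supp q)H$. Let $P_n$ be the projection on $\C\zeta_n$.

Let $\mathcal U$ be the $C^*$-algebra of sequences $(a_n)$ with $a_n\in M_{2^n}$ which converge in the UHF algebra $M_{2^\infty}$. It has $M_{2^\infty}$ as a quotient, so it is not type I. On $\H_\pi:=\bigoplus_nL^2(G)\otimes\C^{2^n}$, consider the $c_0$-direct sum $I:=\bigoplus_n\K(L^2(G))\otimes M_{2^n}$ and the faithful representation $\theta(a)=(P_n\otimes a_n)_n$ of $\mathcal U$. Put
\[
B:=I+\theta(\mathcal U)+\C1.
\]
This $C^*$-algebra is an extension of $\C\oplus M_{2^\infty}$ by $I$. So it is nuclear, and it is separable if $G$ is second countable.

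The function $r\mapsto\lambda_r$ defines a unitary multiplier $w$ of $\K(L^2(G))\otimes\Cr$. Let $W$ be the unitary on $\H_\pi\otimes L^2(G)$ which acts as $w$ on each summand, and define $\delta(b)=W(b\otimes1)W^*$. This is an injective unital homomorphism. Let $z\in\Cr$. For $f\in C_c(G)$, the operator $(M(f)\otimes1)w^*(1\otimes z)$ is given by a function in $C_0(G,\Cr)$. Hence
\[
w(k\otimes1)w^*(1\otimes z)\in\K(L^2(G))\otimes\Cr\quad\text{for $k\in\K(L^2(G))$.}
\]
Moreover, with $y=\int_Gq(c)\lambda_c^*zz^*\lambda_c\,dc\in\Cr$ we have
\[
\|(P_n\otimes1)w^*(1\otimes z)\|^2=\Big\|\int_G\zeta_n(r)^2\lambda_r^*zz^*\lambda_r\,dr\Big\|=\Big\|\sum_hp_n(h)\lambda_h^*y\lambda_h\Big\|\to0.
\]
Thus $\delta(b)(1\otimes z)\in I\otimes\Cr$ for all $b\in I+\theta(\mathcal U)$. It follows that $\delta(B)(1\otimes\Cr)\subset B\otimes\Cr$, and hence that $\delta(B)\subset M(B\otimes\Cr)$. The coaction identity holds because $(\iota\otimes\delta_G)(w)=w_{12}w_{13}$. So $\delta$ is a reduced coaction, and $B_0\subset I+\C1$.

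Conjugation by $W^*$ turns $j(b)\mu(f)$ into the decomposable operator on $L^2(G,\H_\pi)$ given by $c\mapsto b\,m_f(c)$. Here $m_f(c)$ is multiplication by $r\mapsto f(rc)$ on each summand of $\H_\pi$. These fields are bounded and $*$-strongly continuous. So $B\times_{\delta,r}(G/H)$ is isomorphic to an algebra of such fields with the supremum norm, and evaluation at $c=e$ is a representation of it. If $f\in C_c(G/H)$ equals $1$ on $(\supp q)H$, this representation sends $j(\theta(a))\mu(f)$ to $\theta(a)$. Its range therefore contains a copy of $\mathcal U$, and $B\times_{\delta,r}(G/H)$ is not type I.

On the other hand, for $b\in I$ and $f\in C_0(G/H)$ the field $c\mapsto b\,m_f(c)$ belongs to $C_0(G/H,I)$. So $\B_H$ embeds in $C_0(G/H,I)+\{m_f:f\in C_0(G/H)\}$. This is an extension of a commutative $C^*$-algebra by a type I ideal, and hence $\B_H$ is type I.
\end{proof}

\begin{proof}[The end of the proof of Theorem~\ref{mainthm}]
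By Proposition~\ref{prop-invariant} we have $B\times_\delta G=B_0\times_\delta G$. So the first assertion follows from Lemma~\ref{lem-B0}(ii) and Theorem~\ref{thm-aHR}, and $(B\times_\delta G)\times_{\hat\delta,r}H$ is always Morita equivalent to $\B_H$. Clearly (a)$\Rightarrow$(b). Since Morita equivalence preserves the type I property, Proposition~\ref{prop-counter} gives (b)$\Rightarrow$(c). The statements about (d) and (e) are in Lemma~\ref{lem-cg}.

It remains to prove (c)$\Rightarrow$(a). Let $b\in B$, and let $f\in C_c(G/H)$ with $\|f\|_\infty\leq1$. Fix a Bruhat function $\varphi$ for $H$. For each compact $C\subset G$, choose a compactly generated open subgroup $K=K_C$ of $H$ containing $C\cap H$. Choose also $f_C\in C_c(G/H)$ with $0\leq f_C\leq1$ and $f_C=1$ on $CH$. Put $q(r)=\int_K\varphi(rk)\,dk$. Then $q$ is a continuous function on $G/K$, the sum $\sum_{hK\in H/K}q(rh)$ is locally finite and equal to $1$, and $fq\in C_c(G/K)$. Define
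\[
k_C(r,r'):=\sum_{hK\in H/K}q(rh)q(r'h)=\int_H\int_H\varphi(rh)\varphi(r'h')1_K(h^{-1}h')\,dh\,dh'.
\]
This is the kernel of a contractive Schur multiplier, and
\[
T_C:=\mu(f_C)S_{k_C}(j(b))\mu(f)=\sum_{hK\in H/K}\hat\delta_h\big(\mu(f_Cq)j(b)\mu(fq)\big).
\]
We will show that $T_C\in\B_H$, and that $T_C\to j(b)\mu(f)$ in norm as $C$ increases.

For $a\in\B_K$ put
\[
\Lambda(a)=\sum_{hK\in H/K}\hat\delta_h\big(\mu(f_Cq)\,a\,\mu(fq)\big).
\]
The sum converges weakly and $\|\Lambda(a)\|\leq\|a\|$, because $\sum_{hK}q(rh)^2\leq1$. Give $K$ the restriction of the Haar measure of $H$. For $x$ as in Theorem~\ref{thm-aHR}, splitting the integral over $H$ into cosets of $K$ gives
\[
\Lambda(\Psi_K(x))=\Psi_H\big(\mu(f_Cq)\,x\,\mu(fq)\big)\in\B_H.
\]
The $\Psi_K(x)$ span a dense subspace of $\B_K$, so $\Lambda(\B_K)\subset\B_H$. Now $K$ inherits (c) from $H$, and so it satisfies (d) by Lemma~\ref{lem-cg}. Choose $\chi\in C_c(G/K)$ with $\chi=1$ on $\supp(fq)$. Proposition~\ref{prop-invariant} gives $j(b)\mu(\chi)\in\B_K$, and hence $T_C=\Lambda(j(b)\mu(\chi))\in\B_H$.

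Let $S_C$ be the contractive Schur multiplier with kernel
\[
\tfrac12\big(1-f_C(r)k_C(r,r')\big)f(r'),
\]
so that $2S_C(j(b))=j(b)\mu(f)-T_C$. Let $u\in A_c(G)$, put $C_2=\supp u$, and choose a compact set $C_1$ with $\supp f\subset C_1H$. Suppose that $f(r')u(rr'^{-1})\neq0$. Then $r'\in C_1H$ and $r\in C_2C_1H$. If in addition $\varphi(rh)\varphi(r'h')\neq0$, then
\[
h^{-1}h'=(rh)^{-1}(rr'^{-1})(r'h')\in C_3:=(\supp\varphi\cap C_2C_1H)^{-1}C_2(\supp\varphi\cap C_1H),
\]
and $C_3$ is compact. So once $C$ contains $C_2C_1\cup C_3$, we have $f_C(r)k_C(r,r')=1$ for all such $r$ and $r'$. By \eqref{slice}, $S_C$ then annihilates $j(\delta_u(B))$. Hence $\|S_C(j(a))\|\to0$ for all $a\in B_0$.

We now apply Proposition~\ref{prop-schur} with a function in $C_c(G/H)$ which equals $1$ on $\supp f$, and obtain $\|S_C(j(b))\|\to0$. Thus $j(b)\mu(f)=\lim_CT_C$ belongs to $\B_H$, and $B\times_{\delta,r}(G/H)=\B_H$.
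\end{proof}

\begin{remark}
Theorem~\ref{mainthm} concerns reduced coactions, as does \cite[Theorem~3.1]{aHR}. We do not claim that (c) is necessary for the analogous statement about full coactions, whose definition imposes a stronger condition on $\delta(B)$.
\end{remark}

\section{Normal subgroups}\label{normal}

For a normal subgroup the criterion can be stated without mentioning states, and compact generation is no longer needed.

\begin{prop}\label{prop-normal}
Let $H$ be a closed normal subgroup of $G$. Then conditions \textup{(a)}--\textup{(e)} of Theorem~\ref{mainthm} are all equivalent. They hold if and only if there is a neighbourhood $U$ of $e$ in $G$ such that
\[
shs^{-1}h^{-1}\in\Rad(H)\quad\text{for all $s\in U$ and $h\in H$.}
\]
\end{prop}

\begin{proof}
The subgroup $N=\Rad(H)$ is characteristic in $H$, and hence normal in $G$. If $U$ exists, then conjugation by $H$ fixes a neighbourhood of the identity in the group $G/N$ pointwise. So (e) holds.

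Conversely, suppose that (c) holds. Take $\Omega$ as in Lemma~\ref{lem-boundary}, with restriction $\omega$ to $\Cr$. The stabiliser $L=\{h\in H:h\cdot\Omega=\Omega\}$ is closed, because the orbit map is continuous. If $\varphi$ is a Bruhat function for $L$, then
\[
F\mapsto\Omega\Big(M\Big(r\mapsto\int_L\varphi(r^{-1}l)F(l)\,dl\Big)\Big)
\]
is a left-invariant mean on $C_b(L)$. So $L$ is amenable, and $\bigcap_{h\in H}hLh^{-1}\subset\Rad(H)$.

For $h\in H\setminus L$, Lemma~\ref{lem-standard}(iii) gives $\omega(h)=\langle\tau_h^{-1}\eta(h),\eta(e)\rangle=0$. Hence every $k\in H$ with $\ell_\omega(k)<\sqrt2$ has all its $H$-conjugates in $L$, and so belongs to $\Rad(H)$. For $s\in G$ and $h\in H$, the commutator $shs^{-1}h^{-1}$ lies in $H$, and $\ell_\omega(shs^{-1}h^{-1})\leq2\ell_\omega(s)$ by \eqref{length}. So we can take $U=\{s:\ell_\omega(s)<1/2\}$.
\end{proof}

When $N$ is an amenable closed normal subgroup, the quotient map induces a homomorphism $q^r:\Cr\to C^*_r(G/N)$, and $\delta$ has a restriction $\delta|:=(\iota\otimes q^r)\circ\delta$. This is the setting of \cite{man}, and here nondegeneracy is never needed.

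\begin{cor}\label{cor-mansfield}
Let $N$ be an amenable closed normal subgroup of a locally compact group $G$, and let $\delta$ be any reduced coaction of $G$ on $B$. Then $\D$ completes to an imprimitivity bimodule between $(B\times_\delta G)\times_{\hat\delta}N$ and $B\times_{\delta|}(G/N)$.
\end{cor}

\begin{proof}
Since $\Rad(N)=N$, Proposition~\ref{prop-normal} applies with $U=G$. The full and reduced crossed products by $N$ agree, so we only have to identify $B\times_{\delta|}(G/N)$ with $B\times_{\delta,r}(G/N)$.

Let $\tau$ be the representation of $G$ on $L^2(G/N)$. By \eqref{cov} we have $(j\otimes\iota)(\delta|(b))=j(b)^\tau$; in particular, $\delta|$ is injective. If we form $B\times_{\delta|}(G/N)$ using the faithful representation $j$, then it is generated by the operators $j(b)^\tau(1\otimes M(f))$ with $f\in C_0(G/N)$. Conjugation by $W_\tau^*$ turns such an operator into the decomposable operator $cN\mapsto\hat\delta_c(j(b)\mu(f))$ on $L^2(G/N,\H)$. So the map sending $T$ to the field $cN\mapsto\hat\delta_c(T)$ gives the required isomorphism.
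\end{proof}

\section{Examples}\label{examples}

Corollary~\ref{cor-mansfield} does not extend to amenable subgroups which are not normal. This already shows up among Lie groups, for which we can list the good subgroups. The hypothesis of the next result holds for every Lie group and, by the Gleason--Yamabe theorem, for every almost connected group.

\begin{cor}\label{cor-lie}
Suppose that $G/\Rad(G)$ is a Lie group, with Lie algebra $\mathfrak s$, and let $H$ be a closed subgroup of $G$. Then conditions \textup{(a)}--\textup{(e)} of Theorem~\ref{mainthm} are all equivalent, and they hold if and only if the adjoint action of $H$ on $\mathfrak s$ is bounded. In particular, if $G$ is a connected semisimple Lie group with finite centre, then they hold if and only if $H$ is compact.
\end{cor}

\begin{proof}
Write $R=\Rad(G)$. If the action is bounded, then it preserves a norm on $\mathfrak s$. The image of a closed ball under $\exp$ then verifies (e) with $N=R$.

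Suppose that (c) holds. We first show that it also holds for the image of $H$ in $G/R$. For a probability density $g\in C_c(G)$ supported close enough to $e$, an $H$-equicontinuous state is at least $1/2$ on every $\lambda_h^*\lambda(g)^*\lambda(g)\lambda_h$. So every convex combination of these elements has norm at least $1/2$. Such a combination is $\lambda(F)$ for some $F\geq0$ in $C_c(G)$, and $\|\lambda(F)\|\leq\|\lambda^{G/R}(F)\|$. To see this inequality, put $\bar\zeta(sR)=(\int_R|\zeta(st)|^2\,dt)^{1/2}$ for $\zeta\in C_c(G)$; then $|\langle\lambda_s\zeta,\zeta'\rangle|\leq\langle\lambda^{G/R}_s\bar\zeta,\bar\zeta'\rangle$ by the Cauchy--Schwarz inequality. Lemma~\ref{lem-average}, applied in $G/R$, now shows that $C^*_r(G/R)$ has a state $\omega$ which is equicontinuous for the image of $H$.

The identity component $S$ of $G/R$ has trivial amenable radical, so it is a product of noncompact simple Lie groups with trivial centre. A tempered representation has no nonzero vector fixed by one of these factors. By the Howe--Moore theorem \cite[Theorem~2.2.20]{zim}, its coefficients therefore vanish at infinity on $S$. In particular, $\omega|_S\in C_0(S)$.

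If $\Ad(H)$ is unbounded, then there are $h_n\in H$ and $X_n\to0$ in $\mathfrak s$ such that $\Ad(h_n)X_n\to Y\neq0$. Comparing characteristic polynomials shows that $\ad Y$ is nilpotent, so $\exp(\R Y)$ is not relatively compact. But by \eqref{length},
\[
\ell_\omega(\exp tY)=\lim_n\ell_\omega(\exp tX_n)=0\quad\text{for all $t\in\R$,}
\]
so $\omega=1$ on $\exp(\R Y)$. This is a contradiction. In the semisimple case $R$ is compact and $\Ad$ embeds $G/R$ as a closed subgroup of $\operatorname{GL}(\mathfrak s)$, which gives the last assertion.
\end{proof}

We finish by showing that (c) does not imply (d) in general. So the criterion in Theorem~\ref{mainthm} cannot be replaced by the existence of an invariant state. The construction combines restricted products as in \cite{suz}, the configurations of finite matrix groups used in \cite{EJ, KO}, and H\"aggstr\"om's bound for invariant percolation on a tree \cite{hag}.

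\begin{example}\label{ex}
Let $\Gamma=\Z/2*\Z/2*\Z/2$ act on its Cayley graph, the $3$-regular tree, and fix a vertex $v_0$. Let $n\geq2$, put $d=2n$, and let $q$ be an odd prime. In $\SL_d(\F_q[t])$ consider the subgroups
\[
E_{ij}=1+\F_qe_{ij}\ \ (i\neq j),\qquad U_i=E_{i,i+1}\ \ (i<d),\qquad U_d=1+\F_q\,te_{d1}.
\]
Any $d-1$ of the $U_i$ generate a nilpotent group, which is finite because it is generated by finitely many torsion elements. Let $\mathcal P$ be the set of injective paths $(v_1,\dots,v_d)$ in the tree, and put
\[
G_n=\Big(\bigoplus_{\mathcal P}\SL_d(\F_q[t])\Big)\rtimes\Gamma.
\]
For a vertex $v$, let $F_v$ be the finite group obtained as follows: for each path $P\in\mathcal P$ through $v$, take the copy of $U_i$ in the summand $P$, where $v$ is the $i$th vertex of $P$, and form the product. Then $\gamma F_v\gamma^{-1}=F_{\gamma v}$ for $\gamma\in\Gamma$. For a finite subgroup $F$, write $p_F$ for the projection $|F|^{-1}\sum_{s\in F}\lambda_s$.

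We claim that, for large $q$,
\begin{equation}\label{gap}
\omega(p_{F_{v_0}})\leq4/5\quad\text{for every $\Gamma$-invariant state $\omega$ of $C^*_r(G_n)$.}
\end{equation}
If not, take counterexamples with $q\to\infty$, and pass to the ultraproduct of the algebras and of the states. Any two of the $U_i$ either commute or generate a Heisenberg group of order $q^3$. The pair $E_{1i}$, $E_{i,i+1}$ ($1<i<d$) also generates a Heisenberg group, with centre $E_{1,i+1}$. For such a pair $U$, $U'$, inspection of the irreducible representations gives
\[
\|p_Up_{U'}-p_{\langle U,U'\rangle}\|\leq q^{-1/2}.
\]
So in the ultraproduct the $p_{U_i}$ commute, and by induction $p_{U_1}\cdots p_{U_{d-1}}\leq p_{E_{1d}}$. The groups $E_{1d}$ and $U_d$ generate their free product, by ping-pong on the degrees of the first and last coordinates. The operator $p_{E_{1d}}p_{U_d}$ therefore has norm $q^{-1}$ times that of the adjacency operator of the $q$-regular tree, that is, $2\sqrt{q-1}/q$. Thus $p_{U_1}\cdots p_{U_d}=0$ in the ultraproduct.

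It follows that the $p_{F_v}$ commute in the ultraproduct, and that their product along any path in $\mathcal P$ is zero. The limit state then defines a $\Gamma$-invariant random set of vertices which contains $v_0$ with probability $\varrho\geq4/5$ and contains no path in $\mathcal P$. Its components are finite trees, which have average degree less than $2$. By the mass-transport principle \cite{hag}, the expected number of edges at $v_0$ with both ends in the set is at most $2\varrho$. This number is at least $3(2\varrho-1)$, so $\varrho\leq3/4$. This contradiction proves \eqref{gap}.

Now let $n$ run through $2,4,8,\dots$. For each $n$ choose $q$ so that \eqref{gap} holds, and write $F^{(n)}$ for the subgroup $F_{v_0}$ of $G_n$. Let $G$ be the restricted product of the $G_n$ with respect to the $F^{(n)}$, in which $\prod_nF^{(n)}$ is a compact open subgroup. Let $H$ be the discrete subgroup $\bigoplus_n\Gamma$. An $H$-invariant state $\omega$ of $\Cr$ would restrict to a $\Gamma$-invariant state of each $C^*_r(G_n)$. Since $\omega(p_{F^{(n)}})\to1$ by continuity at $e$, this would contradict \eqref{gap}. So (d) fails.

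To verify (c), let $\beta$ be an integer-valued Busemann function on the tree. An injective path with $2n$ vertices contains $n$ consecutive vertices on which $\beta$ is monotone, so $\beta$ takes every value modulo $n$ on it. Hence, for $x=(x_n)\in\prod_n\Z/n$, the subgroup
\[
N_{n,x}=\langle F_v:\beta(v)\not\equiv x_n\bmod n\rangle
\]
of $G_n$ is locally finite. For Haar-random $x$, it contains any given $F_v$ with probability at least $1-1/n$. By the Borel--Cantelli lemma, $N_x:=G\cap\prod_nN_{n,x}$ is an open subgroup of $G$ for almost all $x$. It is amenable, being an increasing union of products of a locally finite group and a compact group. So $1_{N_x}$ is a state of $\Cr$, and so is $\omega:=\int1_{N_x}\,dx$. For $s\in\prod_{n\geq m}F^{(n)}$ and $h\in H$ we have
\[
\omega(h^{-1}sh)\geq1-\sum_{n\geq m}\frac1n\geq1-\frac2m,
\]
where the sum is over powers of $2$. These subgroups form a neighbourhood base at $e$, so $\omega$ is $H$-equicontinuous. By Theorem~\ref{mainthm}, the imprimitivity theorem for $G/H$ holds for every reduced coaction of $G$.
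\end{example}

\end{document}
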